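\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rm}{\overline{\operatorname{Rm}}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title{On Bochner's formula and scalar curvature rigidity of vacuum static spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vacuum static space, local scalar curvature rigidity, harmonic coordinates, Bochner formula}

\begin{abstract}
In this paper we give a short proof of the theorem of Qing and Yuan that small geodesic balls in a vacuum static space are locally scalar curvature rigid wherever the lapse function does not vanish. We add Bochner's formula for the differential of a map to Bochner's formula for its cofactor matrix. The sum produces the scalar curvature in the interior and an exact expression in the mean curvature on the boundary. No second variation of either curvature is needed, and the slice theorem is replaced by the Dirichlet problem for harmonic functions.
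\end{abstract}

\maketitle

\section{Introduction}

By the positive mass theorem \cite{S-Y,Witten}, the Euclidean metric admits no compactly supported deformation that increases its scalar curvature. The same holds on a Euclidean ball, if one fixes the metric of the boundary and does not allow its mean curvature to decrease \cite{Miao,S-T}. On a general manifold, the work of Fischer and Marsden \cite{F-M} and of Corvino \cite{Corvino} shows that the scalar curvature can be perturbed freely inside a domain unless that domain is static. Rigidity can therefore be expected only on static spaces.

Even there the size of the domain matters. Brendle, Marques and Neves \cite{B-M-N} disproved Min-Oo's conjecture by showing that the round hemisphere is not locally rigid, while Brendle and Marques \cite{B-M} showed that smaller caps are (see also \cite{C-M-T}). Recently Gong and Wei \cite{G-W} reached all caps smaller than the hemisphere, and Zhang and Zhao \cite{Z-Z} removed the closeness assumption for very small caps. For arbitrary vacuum static spaces one has the following theorem, which is the main result of Qing and Yuan \cite{Q-Y}.

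\begin{theorem}[{\cite[Theorem 1.1]{Q-Y}}]\label{main}
Let $(M^n,\bar g,f)$, $n\geq 3$, be a vacuum static space, and let $p$ be a point with $f(p)\neq 0$. There is $r_0>0$ such that for every $r\in(0,r_0)$ there is $\varepsilon_0>0$ with the following property. If a metric $g$ on $\overline{B_r(p)}$ satisfies
\begin{itemize}
\item $g$ and $\bar g$ induce the same metric on $\partial B_r(p)$;
\item $R[g]\geq R[\bar g]$ in $B_r(p)$;
\item $H[g]\geq H[\bar g]$ on $\partial B_r(p)$;
\item $\|g-\bar g\|_{C^2(\overline{B_r(p)})}<\varepsilon_0$,
\end{itemize}
then $\varphi^*g=\bar g$ for a diffeomorphism $\varphi$ of $\overline{B_r(p)}$ that is the identity on $\partial B_r(p)$.
\end{theorem}

The proof in \cite{Q-Y}, which is the only one we know in this generality, follows the method of \cite{B-M}. A slice theorem makes $h=g-\bar g$ divergence-free. The scalar curvature and the mean curvature are expanded to second order in $h$, and repeated integration by parts, in the ball and along its boundary, brings the result into a usable form. An eigenvalue estimate for tensors with mixed boundary conditions and the trace theorem then absorb the error terms. The local results of \cite{G-W}, and those of An and Huang \cite{A-H} on exterior regions, also rest on a slice and a second variation.

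Our purpose is to give a simpler proof. The idea is easiest to see when $\bar g$ is Euclidean. Let $J$ be the ratio of the volume form of $\bar g$ to that of $g$, and consider the $2n$ vector fields
$$
X_\alpha=\nabla x^\alpha,\qquad Y_\alpha=J\,\frac{\partial}{\partial x^\alpha},
$$
where $\nabla$ is the gradient of $g$. In matrix terms these are the differential of the map $x$ and its cofactor matrix. Bochner's formula for these fields involves the full Ricci tensor of $g$, but
$$
\sum_\alpha\big(\Ric(X_\alpha,X_\alpha)+\Ric(Y_\alpha,Y_\alpha)\big)
=2JR[g]+\sum_\alpha\Ric(X_\alpha-Y_\alpha,X_\alpha-Y_\alpha),
$$
and the last term is of order $|h|^2$. So the sum of the $2n$ formulas is a formula for the scalar curvature. When the coordinates are harmonic for $g$, its gradient terms control the full derivative of $h$ pointwise. On the boundary, the tangential part of $X_\alpha$ and the normal component of $Y_\alpha$ do not depend on $g$, and this makes the boundary terms explicit. On a static background the same computation leaves a term linear in $h$, which the static equation cancels. One application of the divergence theorem, with an elementary Poincar\'e inequality, then finishes the proof.

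Several ingredients come from earlier work. Integrating against the lapse function, and using the large mean curvature of a small sphere to absorb boundary errors, are taken from \cite{F-M,B-M,Q-Y}. Harmonic coordinates were used near the flat metric by Choquet-Bruhat and Marsden \cite{CB-M} and by Bartnik \cite{Bartnik}; see also \cite{LeFloch}. Lemma \ref{bochner} is a bundle-valued form of the classical formulas of Bochner and Reilly \cite{Reilly}. Reilly's formula was applied to harmonic extensions of a boundary embedding by Miao and Wang \cite{M-W}, extended to forms by Raulot and Savo \cite{R-S}, and weighted in \cite{Q-X,K-M}. What we have not found in the literature is the addition of the formulas for $X$ and $Y$, which passes from Ricci curvature to scalar curvature. Apart from standard facts about the Laplace equation, everything we use is proved below.

\section{Vacuum static spaces}

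We write $D$, $\langle\cdot,\cdot\rangle$, $|\cdot|$, $\Tr$, $\Div$ and $\Delta$ for the connection, inner product, norm, trace, divergence and Laplacian of $\bar g$. For a second metric $g$ we write $\nabla$, $\Div_g$ and $\Delta_g$. The second fundamental form of a boundary is $A[g](u,v)=g(\nabla_u\nu,v)$, where $\nu$ is the outward unit normal, and $H[g]$ is its trace. Metrics are smooth up to the boundary (but see Remark \ref{regularity}). Greek indices range from $1$ to $n$, Latin indices range from $1$ to $n-1$, and repeated indices are summed.

\begin{definition}
A \emph{vacuum static space} $(M^n,\bar g,f)$ consists of a complete Riemannian manifold and a smooth function $f\not\equiv0$, the \emph{lapse function}, such that
$$
D^2f=\Big(\Ric[\bar g]-\frac{R[\bar g]}{n-1}\,\bar g\Big)f .
$$
\end{definition}

The trace of this equation is $\Delta f=-\frac{R[\bar g]}{n-1}f$, and hence
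\begin{equation}\label{static}
D^2f-(\Delta f)\bar g=f\Ric[\bar g].
\end{equation}
Take the divergence of \eqref{static}. Since $\Div D^2f=d\Delta f+\Ric[\bar g](Df,\cdot)$ and $\Div\Ric[\bar g]=\frac12dR[\bar g]$, we get $f\,dR[\bar g]=0$. Thus $R[\bar g]$ is constant on any ball on which $f\neq0$, as is well known \cite{F-M}.

\section{Local scalar curvature rigidity of small balls}

Changing the sign of $f$ if necessary, we assume $f(p)>0$. Every point of a smooth Riemannian manifold lies in a chart whose coordinate functions are harmonic \cite{D-K}. Let $x=(x^1,\dots,x^n)$ be such a chart for $\bar g$ at $p$. Fix $r_1\in(0,1]$, smaller than the injectivity radius at $p$, such that $\overline{B_{r_1}(p)}$ lies in the chart, $f\geq m>0$ on $\overline{B_{r_1}(p)}$, and
\begin{equation}\label{spheres}
A[\bar g]>0\quad\text{and}\quad H[\bar g]>\frac1r\qquad\text{on $\partial B_r(p)$ for all $r\leq r_1$}.
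\end{equation}
This is possible because the principal curvatures of $\partial B_r(p)$ are $1/r+O(r)$ and $n\geq3$. Fix also $K>0$ with $\Ric[\bar g]>-K\bar g$ on $\overline{B_{r_1}(p)}$.

From now on $r\leq r_1$, $\Omega=\overline{B_r(p)}$ and $\Sigma=\partial B_r(p)$. The positive constants denoted by $C$, and those implicit in $O(\cdot)$, depend only on the data just fixed. In particular \emph{they depend neither on $r$ nor on $g$}. Constants that may depend on $r$ are written $C_r$.

We first choose the gauge.

\begin{lemma}\label{gauge}
Given $r$ and $\delta>0$, there is $\varepsilon>0$ with the following property. If $\|g-\bar g\|_{C^1(\Omega)}<\varepsilon$, then there is a diffeomorphism $\varphi$ of $\Omega$, equal to the identity on $\Sigma$, such that $|\varphi^*g-\bar g|\leq\delta$ and the functions $x^\alpha$ are harmonic for $\varphi^*g$.
\end{lemma}

\begin{proof}
Regard $\Omega$ as a subset of $\mathbb R^n$ by means of $x$. Solve $\Delta_gy=0$ in $\Omega$ with $y=x$ on $\Sigma$, and put $v=y-x$. Then $\Delta v=(\Delta-\Delta_g)(x+v)$. Fix $q>n$. The estimate $\|v\|_{W^{2,q}}\leq C_r\|\Delta v\|_{L^q}$ for functions vanishing on $\Sigma$ \cite[Lemma 9.17]{G-T} gives
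$$
\|v\|_{W^{2,q}}\leq C_r\varepsilon\,(1+\|v\|_{W^{2,q}}).
$$
For small $\varepsilon$, the Sobolev embedding therefore gives $\|v\|_{C^1}\leq C_r\varepsilon$, and the extension of $v$ by zero is a contraction of $\mathbb R^n$. So $y=x+v$ is a bijection of $\mathbb R^n$ that is the identity outside $\Omega$, and its differential is invertible on $\Omega$. Hence $y$ restricts to a diffeomorphism of $\Omega$. Its inverse $\varphi$ tends to the identity in $C^1$ as $\varepsilon\to0$, and $x=y\circ\varphi$ is harmonic for $\varphi^*g$.
\end{proof}

Next we recall the formulas of Bochner and Reilly. Let $g$ be any metric on $\Omega$, and let $E$ be a second copy of $T\Omega$, equipped with the metric $\bar g$ and the connection $D$. For a section $Z=\partial_\alpha\otimes Z^\alpha$ of $T\Omega\otimes E$, let $\nabla_\alpha Z^\beta\in E$ denote the components of its covariant derivative, taken with the connection of $g$ on the first factor and with $D$ on the second. We define a vector field $W[Z]$ and a function $Q[Z]$ by
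$$
W[Z]^\beta=\langle Z^\alpha,\nabla_\alpha Z^\beta\rangle-\langle Z^\beta,\nabla_\alpha Z^\alpha\rangle,
\qquad
Q[Z]=\langle\nabla_\alpha Z^\beta,\nabla_\beta Z^\alpha\rangle-|\nabla_\alpha Z^\alpha|^2 .
$$
With $\Rm(u,v)=[D_u,D_v]-D_{[u,v]}$, we also put
$$
\Ric[g](Z)=\Ric[g]_{\alpha\beta}\langle Z^\alpha,Z^\beta\rangle,
\qquad
\Rm(Z)=\langle\Rm(\partial_\alpha,\partial_\beta)Z^\beta,Z^\alpha\rangle .
$$
At any given point of $\Sigma$ we compute in a $g$-orthonormal frame $e_i$ of $T\Sigma$ that is parallel at that point for the induced metric. We abbreviate $A=A[g]$, $H=H[g]$ and $D_i=D_{e_i}$.

\begin{lemma}\label{bochner}
In $\Omega$ we have
\begin{equation}\label{B-int}
\Div_gW[Z]=Q[Z]+\Ric[g](Z)-\Rm(Z).
\end{equation}
On $\Sigma$, writing $Z=\nu\otimes z+e_i\otimes Z^i$, we have
\begin{equation}\label{B-bdy}
-g(W[Z],\nu)=H|z|^2+A_{ij}\langle Z^i,Z^j\rangle+\langle z,D_iZ^i\rangle-\langle Z^i,D_iz\rangle .
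\end{equation}
\end{lemma}

\begin{proof}
The product rule gives $\Div_gW[Z]=Q[Z]+\langle Z^\alpha,\nabla_\beta\nabla_\alpha Z^\beta-\nabla_\alpha\nabla_\beta Z^\beta\rangle$, and \eqref{B-int} follows from the Ricci identity. On $\Sigma$ we have $\nabla_{e_i}\nu=A_{ij}e_j$ and $\nabla_{e_i}e_j=-A_{ij}\nu$, so that
$$
\nabla_{e_i}Z=\nu\otimes(D_iz-A_{ij}Z^j)+e_j\otimes(D_iZ^j+A_{ij}z).
$$
In $g(W[Z],\nu)$ the two terms containing $\nabla_\nu Z$ cancel. What remains is $\langle Z^i,D_iz-A_{ij}Z^j\rangle-\langle z,D_iZ^i+Hz\rangle$.
\end{proof}

We apply the lemma to two sections. Put $h=g-\bar g$ and $J=\dvol[\bar g]/\dvol[g]$, and define
$$
X=g^{\alpha\beta}\,\partial_\alpha\otimes\partial_\beta,\qquad
Y=J\,\bar g^{\alpha\beta}\,\partial_\alpha\otimes\partial_\beta,\qquad
W=W[X]+W[Y].
$$
Suppose that $g$ and $\bar g$ induce the same metric on $\Sigma$, and let $\bar\nu$ and $\bar H$ be the outward unit normal and the mean curvature for $\bar g$. Evaluating both volume forms on $(e_1,\dots,e_{n-1},\nu)$ shows that $\langle\nu,\bar\nu\rangle=J$. Thus
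$$
\nu=J\bar\nu+b,\qquad\text{with $b=b_ie_i$ tangent to $\Sigma$}.
$$

\begin{proposition}\label{boundary}
If $g$ and $\bar g$ induce the same metric on $\Sigma$, then
\begin{equation}\label{exact}
-g(W,\nu)=4J(H-\bar H)+H\big(2(1-J)^2+|b|^2\big)+A(b,b)-2\Div_\Sigma b .
\end{equation}
If in addition $|h|\leq\frac12$, $H\geq\bar H$ and $A\geq0$, then
\begin{equation}\label{bdy-est}
g(W,\nu)\leq2\Div_\Sigma b-\frac{|h|^2}{Cr}.
\end{equation}
\end{proposition}

\begin{proof}
On $\Sigma$ we have
$$
X=\nu\otimes\nu+e_i\otimes e_i,\qquad
Y=J(\bar\nu\otimes\bar\nu+e_i\otimes e_i)=\nu\otimes\bar\nu+e_i\otimes(Je_i-b_i\bar\nu).
$$
Since $D_ie_i=-\bar H\bar\nu$ and $\langle e_i,D_i\bar\nu\rangle=\bar H$, formula \eqref{B-bdy} gives, term by term,
\begin{align*}
-g(W[X],\nu)&=H(J^2+|b|^2)+H-J\bar H-(J\bar H+\Div_\Sigma b),\\
-g(W[Y],\nu)&=H+\big(J^2H+A(b,b)\big)-(J\bar H+\Div_\Sigma b)-J\bar H .
\end{align*}
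The sum is \eqref{exact}. For \eqref{bdy-est}, note that $H>1/r$ by \eqref{spheres}, and that $(1-J)^2+|b|^2=|\nu-\bar\nu|^2$. Finally $|h|\leq C|\nu-\bar\nu|$, because $g^{-1}-\bar g^{-1}=\nu\otimes\nu-\bar\nu\otimes\bar\nu$.
\end{proof}

We turn to the interior, where we identify vectors and covectors by $\bar g$.

\begin{proposition}\label{interior}
If $|h|\leq\frac12$, then
\begin{equation}\label{W-lin}
W=2(\Div h-d\Tr h)+O(|h||Dh|).
\end{equation}
If in addition the $x^\alpha$ are harmonic for $g$, $R[g]\geq R[\bar g]$ and $\Ric[g]\geq-Kg$, then
\begin{equation}\label{int-est}
\Div_gW\geq2\langle\Ric[\bar g],h\rangle+\tfrac12|Dh|^2-C|h|^2-C|h||Dh|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $T=\nabla-D=O(|Dh|)$ be the difference of the two Levi-Civita connections. We work at one point, in a $\bar g$-orthonormal basis $e_\alpha$, and put
$$
T_{\alpha\beta\gamma}=\langle T(e_\alpha,e_\beta),e_\gamma\rangle=T_{\beta\alpha\gamma},\qquad
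t_\gamma=T_{\alpha\alpha\gamma},\qquad
w_\gamma=T_{\gamma\alpha\alpha}=-e_\gamma(\log J).
$$
Write $\approx$ for equality up to $O(|h||Dh|)$. Since $\nabla g=0$ and $D\bar g=0$,
\begin{equation}\label{first}
D_\gamma h_{\alpha\beta}\approx T_{\gamma\alpha\beta}+T_{\gamma\beta\alpha},\qquad
\nabla_\gamma X^\alpha\approx-T_{\gamma\alpha\beta}\,e_\beta,\qquad
\nabla_\gamma Y^\alpha\approx T_{\gamma\beta\alpha}\,e_\beta-w_\gamma e_\alpha .
\end{equation}
In particular $\Div h\approx t+w$, $d\Tr h\approx2w$, $\nabla_\alpha X^\alpha\approx-t$ and $\nabla_\alpha Y^\alpha\approx0$. As $X^\alpha$ and $Y^\alpha$ both equal $e_\alpha+O(|h|)$, we find $W[X]\approx W[Y]\approx t-w$. This proves \eqref{W-lin}.

To prove \eqref{int-est} we add the formulas \eqref{B-int} for $X$ and $Y$, and treat the three terms in turn. By \eqref{first}, up to $O(|h||Dh|^2)$,
\begin{align*}
Q[X]+Q[Y]&=\big(T_{\gamma\alpha\beta}T_{\gamma\alpha\beta}-|t|^2\big)+\big(T_{\gamma\alpha\beta}T_{\gamma\beta\alpha}-2\langle t,w\rangle+|w|^2\big)\\
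&=\tfrac12|Dh|^2+|w-t|^2-2|t|^2 .
\end{align*}
The chart $x$ is harmonic for both metrics, so their Christoffel symbols in this chart satisfy $g^{\alpha\beta}\Gamma^\gamma_{\alpha\beta}=0=\bar g^{\alpha\beta}\bar\Gamma^\gamma_{\alpha\beta}$. Hence
$$
g^{\alpha\beta}(\Gamma^\gamma_{\alpha\beta}-\bar\Gamma^\gamma_{\alpha\beta})=(\bar g^{\alpha\beta}-g^{\alpha\beta})\bar\Gamma^\gamma_{\alpha\beta}=O(|h|),
$$
which says that $t=O(|h|+|h||Dh|)$. Therefore
\begin{equation}\label{one}
Q[X]+Q[Y]\geq\tfrac12|Dh|^2-C|h|^2-C|h||Dh|^2 .
\end{equation}
Next, $\langle X^\alpha,Y^\beta\rangle=Jg^{\alpha\beta}$ and $X-Y=O(|h|)$, so that
\begin{equation}\label{two}
\Ric[g](X)+\Ric[g](Y)=2JR[g]+\Ric[g](X-Y)\geq2JR[\bar g]-C|h|^2 .
\end{equation}
Finally $X^\alpha=e_\alpha-h_{\alpha\beta}e_\beta+O(|h|^2)$, $Y^\alpha=Je_\alpha$ and $1+J^2=2J+O(|h|^2)$, so that
\begin{equation}\label{three}
\Rm(X)+\Rm(Y)=2JR[\bar g]-2\langle\Ric[\bar g],h\rangle+O(|h|^2).
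\end{equation}
Adding \eqref{one} and \eqref{two} and subtracting \eqref{three} gives \eqref{int-est}.
\end{proof}

The last ingredient is a Poincar\'e inequality, which needs no boundary condition. Integrals are taken with respect to $\bar g$ unless another measure is shown, and $\|\cdot\|_\Omega$ and $\|\cdot\|_\Sigma$ are the $L^2$ norms.

\begin{lemma}\label{poincare}
Every $C^1$ tensor $h$ on $\Omega$ satisfies $\|h\|_\Omega^2\leq r^2\|Dh\|_\Omega^2+r\|h\|_\Sigma^2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the distance from $p$ and let $\xi=\frac12D(\rho^2)$. Then $|\xi|\leq r$, $\xi=r\bar\nu$ on $\Sigma$, and $\Div\xi=1+\rho\Delta\rho\geq2$ by \eqref{spheres}. Hence
$$
2\|h\|_\Omega^2\leq\int_\Omega|h|^2\Div\xi=r\|h\|_\Sigma^2-2\int_\Omega\langle h,D_\xi h\rangle
\leq r\|h\|_\Sigma^2+\|h\|_\Omega^2+r^2\|Dh\|_\Omega^2 .\qedhere
$$
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
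Let $\delta\in(0,\frac12]$ be a constant, independent of $r$, to be fixed below. Given $r\leq r_1$, take $\varepsilon_0$ so small that Lemma \ref{gauge} applies to $g$ and that
$$
\Ric[g]\geq-Kg\ \text{ in $\Omega$},\qquad A[g]\geq0\ \text{ on $\Sigma$}.
$$
Replace $g$ by the metric $\varphi^*g$ of Lemma \ref{gauge}. These two inequalities and the first three hypotheses of the theorem are preserved, because $\varphi$ is the identity on $\Sigma$ and $R[\bar g]$ is constant on $\Omega$. Now $|h|\leq\delta$, Propositions \ref{boundary} and \ref{interior} apply, and we have to show that $h=0$.

The divergence theorem for $fW$ reads
\begin{equation}\label{div}
\int_\Omega f\Div_gW\,\dvol[g]+\int_\Omega W(f)\,\dvol[g]=\int_\Sigma f\,g(W,\nu).
\end{equation}
Note that $\dvol[g]=(1+O(|h|))\,\dvol[\bar g]$. So, by \eqref{int-est}, the first term satisfies
\begin{equation}\label{I}
\int_\Omega f\Div_gW\,\dvol[g]\geq2\int_\Omega f\langle\Ric[\bar g],h\rangle+\Big(\frac m2-C\delta\Big)\|Dh\|_\Omega^2-C\|h\|_\Omega^2 .
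\end{equation}
For the second term, integration by parts and the static equation \eqref{static} give
$$
\int_\Omega\langle\Div h-d\Tr h,Df\rangle=-\int_\Omega f\langle\Ric[\bar g],h\rangle+\int_\Sigma\big(h(\bar\nu,Df)-(\Tr h)\,\bar\nu(f)\big).
$$
On $\Sigma$ we have $h(e_i,e_j)=0$, so $\Tr h=h(\bar\nu,\bar\nu)$ and the boundary integrand is $h(\bar\nu,e_i)\,e_i(f)$. This equals $-b(f)+O(|h|^2)$, since $0=g(\nu,e_i)=Jh(\bar\nu,e_i)+b_i$. Thus \eqref{W-lin} yields
\begin{equation}\label{II}
\int_\Omega W(f)\,\dvol[g]\geq-2\int_\Omega f\langle\Ric[\bar g],h\rangle-2\int_\Sigma b(f)-C\|h\|_\Omega\|Dh\|_\Omega-C\|h\|_\Sigma^2 .
\end{equation}
For the right side of \eqref{div}, the estimate \eqref{bdy-est} and integration by parts on $\Sigma$ give
\begin{equation}\label{III}
\int_\Sigma f\,g(W,\nu)\leq-2\int_\Sigma b(f)-\frac1{Cr}\|h\|_\Sigma^2 .
\end{equation}

Fix $\delta$ so that $C\delta\leq m/4$ in \eqref{I}, and substitute \eqref{I}, \eqref{II} and \eqref{III} into \eqref{div}. The terms containing $\Ric[\bar g]$ and $b$ cancel, and we obtain
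$$
\mathcal E:=\|Dh\|_\Omega^2+\frac1r\|h\|_\Sigma^2\leq C\big(\|h\|_\Omega^2+\|h\|_\Omega\|Dh\|_\Omega+\|h\|_\Sigma^2\big).
$$
Lemma \ref{poincare} says that $\|h\|_\Omega^2\leq r^2\mathcal E$. As $r\leq1$, each of the three terms in the parentheses is at most $r\mathcal E$. Hence $\mathcal E\leq C_0r\mathcal E$, with $C_0$ independent of $r$ and $g$. For $r<r_0:=\min\{r_1,1/C_0\}$ this forces $\mathcal E=0$, and then $h=0$ by Lemma \ref{poincare}.
\end{proof}

\begin{remark}\label{regularity}
The proof also applies when $g$ is only of class $C^2$. In that case the map $y$ in Lemma \ref{gauge} lies in $W^{3,q}(\Omega)$ for every finite $q$ \cite[Theorem 9.19]{G-T}. So $\varphi^*g\in W^{2,q}\subset C^1$ and $W\in W^{1,q}$ for $q>n$. The interior formulas then hold almost everywhere, the boundary formulas hold pointwise, and \eqref{div} remains valid.
\end{remark}

\begin{remark}
Closeness of the second derivatives of $g$ and $\bar g$ was used only to obtain $\Ric[g]\geq-Kg$. Among metrics satisfying this bound for a fixed $K$, Theorem \ref{main} therefore holds with the $C^1$ norm in place of the $C^2$ norm, and with $r_0$ depending also on $K$.
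\end{remark}

\end{document}
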